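\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vP}{\mathcal{P}}
\newcommand{\vH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{\sc A Logarithmic Interpolation Inequality and its Application to the Maximum Mean Discrepancy Flow with Gaussian Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
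We study the Wasserstein gradient flow of the maximum mean discrepancy on the torus, for the Gaussian kernel and for other kernels whose Fourier coefficients decay exponentially. Using an interpolation inequality with non-homogeneous weights, we prove that every smooth positive target is asymptotically stable, and we find the exact rate of convergence, which is logarithmic. We deduce that the flow converges from any given smooth positive initial density once the bandwidth of the kernel is small. Such a restriction is necessary: in dimension $d\ge2$ and for every bandwidth, the Gaussian flow fails to converge for some smooth positive data.
\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: 35B40 (35Q49, 49Q22, 46E22, 26D15)}}
{\let\thefootnote\relax\footnotetext{Key Words: maximum mean discrepancy, Wasserstein gradient flow, Gaussian kernel, interpolation inequality, decay rate}}

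\tableofcontents

\section{Introduction}
\label{intro}

Let $\T^d=\R^d/2\pi\Z^d$ carry the normalized Lebesgue measure, and let $K$ be a real even kernel with Fourier coefficients $\wh K(k)>0$ for $k\neq0$. The \emph{maximum mean discrepancy}~\cite{GBRSS} between two probability measures $\rho$ and $\nu$ is $\|\rho-\nu\|_K$, where
\[
\|\sigma\|_K^2=\sum_{k\neq0}\wh K(k)\,|\wh\sigma(k)|^2 .
\]
For a fixed target $\nu$, the Wasserstein gradient flow of $\frac12\|\rho-\nu\|_K^2$ is
\begin{equation}
\label{flow}
\partial_t\rho+\dv(\rho v)=0,\qquad v=-\nabla K*(\rho-\nu),\qquad\rho(0)=\rho_0 .
\end{equation}
Arbel, Korba, Salim and Gretton~\cite{AKSG} studied it as a means of transporting samples to $\nu$ and as a model for the training of neural networks. The basic problem is to decide whether $\rho(t)$ converges to $\nu$, and how fast. We are mainly concerned with the kernel most often used in practice, the Gaussian of bandwidth $\eps>0$,
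\begin{equation}
\label{gauss}
\wh K(k)=e^{-\eps^2|k|^2}.
\end{equation}

Here is why this is a problem of interpolation. Write $\sigma=\rho-\nu$ and $E_-=\|\sigma\|_K^2$. Along the flow,
\begin{equation}
\label{diss}
\frac{d}{dt}E_-(t)=-2\int_{\T^d}\rho\,|v|^2\,dx .
\end{equation}
This identity alone does not give convergence, since $\rho$ may concentrate where $v$ vanishes. It is proved in~\cite{AKSG} that $E_-(t)=O(1/t)$ \emph{provided} the norm of $\sigma(t)$ in the weighted space $H^{-1}(\rho(t))$ remains bounded. A natural way to obtain such a bound, and to keep $\rho$ away from zero, is to show that
\begin{equation}
\label{lip}
\int_0^\infty\|v(t)\|_{W^{1,\infty}}\,dt<\infty .
\end{equation}
But \eqref{diss} controls $v$ only in $L^2$, so derivatives have to be recovered by interpolation.

For the homogeneous weights $\wh K(k)=|k|^{-2s}$, H\"older's inequality is sufficient. Smooth solutions close to $\nu$ then decay like a high power of $t$, and a small fraction of this power can be given away. For the Gaussian there is no such margin. The mode $k$ is damped at a rate of order $|k|^2e^{-\eps^2|k|^2}$, so at time $t$ only the frequencies below a multiple of $\sqrt{\log t}$ have been damped. For data in a Sobolev space of any order, one can only expect $E_-$ and $\|v\|_{L^2}$ to be of size $1/t$, up to powers of $\log t$. An inequality of H\"older type,
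\[
\|v\|_{W^{1,\infty}}\le C\|v\|_{L^2}^{1-\theta}E_-^{\theta/2},\qquad0<\theta<1,
\]
then has a right-hand side of size $t^{-1+\theta/2}$, which is never integrable.

A similar difficulty occurs for strings damped at one point. B\'egout and Soria~\cite{BS} overcame it by replacing H\"older's inequality with an inequality for non-homogeneous weights, which they derived from Jensen's inequality. We apply their idea to the velocity field. It gives
\[
\|v\|_{H^r}\le C\|v\|_{L^2}\,\log^{r/2}\Big(e+\frac{E_-}{\|v\|_{H^r}^2}\Big)
\]
for the Gaussian kernel. The loss is now a power of $\log t$, and a finite amount of regularity of the data compensates for it. Starting from this inequality we prove the first two of the following statements. The third shows where they stop. In all of them $K$ is the Gaussian and $\nu$ is a smooth positive density.
\begin{enumerate}
\item Every target is asymptotically stable. If $\rho_0-\nu$ is small in $H^\gamma$, or only in the Besov space $B^\gamma_{2,\infty}$, with $\gamma>\frac d2+1$, then for $t\ge2$,
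\[
\|\rho(t)-\nu\|_{L^2}\le\frac{C}{(\log t)^{\gamma/2}},\qquad
\|\rho(t)-\nu\|_K^2\le\frac{C}{t\,(\log t)^{\gamma+1}} .
\]
In the Besov class, the first rate is attained for every target.
\item For any target and any smooth positive $\rho_0$, however far from it, the flow converges as soon as the bandwidth is small enough. The bandwidth is kept fixed in time.
\item For any bandwidth and any $d\ge2$, there are a target and a smooth positive $\rho_0$ for which $\|\rho(t)-\nu\|_K$ does not tend to zero.
\end{enumerate}

The closest earlier work is that of Chizat, Colombo, Colombo and Fern\'andez-Real~\cite{CCCF}. They describe the long-time convergence of \eqref{flow} as an open question, even locally and without a rate, and they ask when the assumption of~\cite{AKSG} holds and whether global convergence should be expected. They prove local convergence with polynomial rates for the Riesz kernels $|k|^{-2s}$, $s>1$, on $\T^d$. In their paper on the Stein variational flow~\cite{CCCF2}, they remark that kernels of Gaussian type lead to very slow convergence, but their theorems do not cover such kernels. Global convergence for the Coulomb kernel is studied in Boufad\`ene and Vialard~\cite{BV} and in~\cite{CCCF}, and energy kernels are studied in Rosenzweig, Slep\v cev and Wang~\cite{RSW}. Lin and Rigollet~\cite{LR} obtain the decay of the energy for general kernels with nonnegative spectrum when the target is uniform, a case in which the entropy of $\rho$ is a Lyapunov functional. Other guarantees for smooth kernels concern modified dynamics, with noise~\cite{AKSG} or with a regularization~\cite{CMG,TSGC}. Spurious local minima were found by Safran and Shamir~\cite{SS} for the related problem of finite ReLU networks. To our knowledge, no unconditional convergence theorem was available for \eqref{flow} with the Gaussian kernel and a general non-uniform target density. Like~\cite{CCCF}, we work on the torus. We do not treat $\R^d$, nor targets which vanish.

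Section~\ref{interpolation} contains the interpolation inequality (Theorem~\ref{thminterp}). Section~\ref{stability} applies it to the stability of the target (Theorem~\ref{thmlocal}), and Section~\ref{optimality} shows that the resulting rate is exact (Proposition~\ref{propopt}). Section~\ref{far} deals with data far from the target: convergence for small bandwidth (Theorem~\ref{thmglobal}) and its failure for a prescribed bandwidth (Theorem~\ref{thmfail}).

The following notation is used throughout. The set of positive probability densities of class $C^\infty$ on the torus is $\vP$. For $r\in\R$, $\|f\|_{H^r}^2=\sum_k\max(1,|k|)^{2r}|\wh f(k)|^2$, and $\|\cdot\|_p$ is the norm of $L^p$. The orthogonal projection on the frequencies $|k|\le M$ is $P_M$. Integrals without a domain are over $\T^d$.

\section{An interpolation inequality}
\label{interpolation}

We consider real even kernels such that, for some $\beta>0$ and $\Lambda\ge2$,
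\begin{equation}
\label{hypK}
\forall k\in\Z^d\setminus\{0\},\qquad
\Lambda^{-1}e^{-|\Lambda k|^\beta}\le\wh K(k)\le\Lambda\,e^{-|k/\Lambda|^\beta}.
\end{equation}
No monotonicity or regularity of $\wh K$ is assumed. The frequencies damped at time $t$ are measured by
\[
N(t)=\big(\log(e+t)\big)^{1/\beta}.
\]
Note that $N\ge1$ and $N(t)\le2^{1/\beta}N(t/2)$.

The dependence of our estimates on $\Lambda$ will matter in Section~\ref{far}. \emph{In Sections~\ref{interpolation}--\ref{optimality}, the letters $C,C_1,C_2,\dots$ denote constants bounded by a power of $\Lambda$.} The exponent may depend on $d$, on $\beta$, on the regularity indices $r$ and $\gamma$ and on the target $\nu$, but on nothing else. Since $\Lambda\ge2$, any constant which depends only on these parameters is of this kind. So are sums, products and fixed positive powers of such constants.

\begin{thm}
\label{thminterp}
Let $K$ satisfy \eqref{hypK} and let $r\ge0$. Let $\sigma\neq0$ be a finite signed measure of total mass zero, and let $v=-\nabla K*\sigma$. Then
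\begin{equation}
\label{interp1}
\|v\|_{H^r}^2\le C\|v\|_2^2\,\log^{2r/\beta}\Big(e+\frac{\|\sigma\|_K^2}{\|v\|_{H^r}^2}\Big).
\end{equation}
Consequently, for every $t\ge0$,
\begin{equation}
\label{interp2}
\|v\|_{H^r}^2\le CN(t)^{2r}\|v\|_2^2+\frac{\|\sigma\|_K^2}{1+t}.
\end{equation}
\end{thm}

We obtain this by a choice of weights in the inequality of B\'egout and Soria, which we state for the counting measure.

\begin{lem}[{\cite[Theorem~2.1]{BS}}]
\label{lemBS}
Let $\Omega$ be a countable set and let $\omega_1,\omega_2:\Omega\to(0,\infty)$. Let $\Phi,\Psi:(0,\infty)\to[0,\infty)$ be concave, with $\Phi(\omega_1)\Psi(\omega_2)\ge1$ on $\Omega$. If $f\ge0$ is not identically zero and $f$, $f\omega_1$, $f\omega_2$ are summable, then
\[
1\le\Phi\Big(\frac{\sum f\omega_1}{\sum f}\Big)\,\Psi\Big(\frac{\sum f\omega_2}{\sum f}\Big).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thminterp}]
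On $\Omega=\Z^d\setminus\{0\}$, take
\[
f(k)=|k|^{2r}|\wh v(k)|^2,\qquad\omega_1(k)=|k|^{-2r},\qquad\omega_2(k)=\frac1{|k|^{2r+2}\wh K(k)}.
\]
Since $|\wh v(k)|=|k|\wh K(k)|\wh\sigma(k)|$, the sums of $f$, $f\omega_1$ and $f\omega_2$ are $\|v\|_{H^r}^2$, $\|v\|_2^2$ and $\|\sigma\|_K^2$. The upper bound in \eqref{hypK} gives $\exp(\frac12|k/\Lambda|^\beta)\le C\omega_2(k)$. Taking logarithms, we get $|k|^\beta\le C\log(e+\omega_2(k))$. Put $p=2r/\beta$ and
\[
\Phi(x)=x,\qquad\Psi(x)=C\log^p(e^{1+p}+x).
\]
The function $\Psi$ is concave, because $(\log^py)''\le0$ when $\log y\ge1+p$. For $C$ large enough, $\Phi(\omega_1)\Psi(\omega_2)\ge1$. Lemma~\ref{lemBS} now gives \eqref{interp1}.

If $\|v\|_{H^r}^2\le\|\sigma\|_K^2/(1+t)$, then \eqref{interp2} is clear. Otherwise the logarithm in \eqref{interp1} is at most $\log(e+1+t)\le2N(t)^\beta$, and \eqref{interp2} follows again.
\end{proof}

\begin{exa}
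The Gaussian kernel \eqref{gauss} is, up to a constant factor, the periodization of $e^{-|x|^2/4\eps^2}$. It satisfies \eqref{hypK} with $\beta=2$. The periodization of the Cauchy kernel $(\eps^2+|x|^2)^{-(d+1)/2}$ has Fourier coefficients proportional to $e^{-\eps|k|}$, and it satisfies \eqref{hypK} with $\beta=1$.
\end{exa}

\section{Application to the stability of the target}
\label{stability}

\subsection{Explanation of the method}

As in~\cite{BS}, three energies of different strengths are involved. The weak one is $E_-$. The reference energy $E$ is the square of an $H^{-1}$ norm adapted to $\nu$, and its dissipation is $2E_-$ up to a nonlinear error. The strong one is the square of a norm $\|\sigma\|_*$ with $\gamma$ derivatives. We want to prove that $\|\sigma\|_*$ stays small and that $\sqrt E$ decays like $N^{-\gamma-1}$.

First, we assume these two bounds and deduce \eqref{lip} from Theorem~\ref{thminterp}. Here the weak energy of $\sigma$ serves as a very strong norm of $v$.

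Second, we have to recover the bound on the strong energy. Unlike in~\cite{BS}, it is not known to decrease. Nor can we treat the commutator of $\nu$ and $K$ as a term of lower order, as one does for Riesz kernels, because for the Gaussian the ratio of two neighboring Fourier coefficients is unbounded. We therefore use an energy estimate only at frequencies well above $N(t)$, where the solution is essentially transported. The lower frequencies are controlled by $E$.

Third, we recover the decay of $E$. We compare the flow with its linearization between two times at which $N$ differs by a large factor $R$. This gains a factor $1/R$, as in Campanato's iteration for elliptic equations, and closes the estimates.

\subsection{Notations and known results}

Fix $\nu\in\vP$. Let $\chi:\R^d\to[0,1]$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_j$, $j\in\Z$, be the Fourier multiplier with symbol $\chi(2^{-j}k)$, and let $\Delta_j=S_j-S_{j-1}$. A function $f$ with zero mean equals $\sum_{j\ge0}\Delta_jf$, and $\Delta_jf$ has its spectrum in $2^{j-1}\le|k|\le2^{j+1}$. For a given $\gamma>d/2$ we set
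\[
\|f\|_*=\sup_{j\ge0}2^{\gamma j}\|\Delta_jf\|_2 .
\]
This is the norm of $B^\gamma_{2,\infty}$, a space which contains $H^\gamma$ and is contained in $H^r$ for $r<\gamma$. We shall use Bernstein's inequality $\|\Delta_jf\|_\infty\le c_d2^{jd/2}\|\Delta_jf\|_2$; see~\cite[Chapter~2]{BCD}.

The operator $A=-\dv(\nu\nabla\,\cdot\,)$ is an isomorphism from the elements of $H^{r+2}$ with zero mean onto those of $H^r$, for every $r$. Let $\vH$ be the space of elements of $H^{-1}$ with zero mean, with the scalar product $(f,g)_\nu=\langle f,A^{-1}g\rangle$. Thus
\[
\|f\|_\nu^2=\int\nu|\nabla A^{-1}f|^2,
\]
and this norm is equivalent to that of $H^{-1}$. The operator $Lf=A(K*f)$ satisfies $(Lf,g)_\nu=\langle K*f,g\rangle$. It is therefore bounded, self-adjoint and nonnegative on $\vH$. With $\sigma=\rho-\nu$, equation \eqref{flow} becomes
\begin{equation}
\label{eqsigma}
\partial_t\sigma+L\sigma=-\dv(\sigma v),\qquad L\sigma=\dv(\nu v).
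\end{equation}
We put $E(t)=\|\sigma(t)\|_\nu^2$ and recall that $E_-(t)=\|\sigma(t)\|_K^2$. By \eqref{hypK}, $E_-\le CE$.

\medskip
\noindent{\bf Well-posedness and regularity}

\noindent
Under \eqref{hypK} the kernel is smooth. For every probability measure $\rho_0$, problem \eqref{flow} then has a unique global weakly continuous solution, and $\rho(t)$ is the image of $\rho_0$ under the flow $X_t$ of $v$; see~\cite{Do,AKSG}. The field $v$ is continuous in time with values in $C^\infty$, so the $X_t$ are smooth diffeomorphisms. If $\|\sigma(0)\|_*<\infty$, it follows that $\|\sigma(t)\|_*$ is locally bounded and that $\sigma\in C([0,\infty);L^2)\cap C^1([0,\infty);\vH)$. This justifies \eqref{diss} and the computations below.

\medskip
\noindent{\bf Known decay}

\noindent
We quote the result for homogeneous weights for comparison only.

\begin{prop}[\cite{CCCF}]
Let $\wh K(k)=|k|^{-2s}$ with $s>1$, and let $\gamma>d/2$. Let $\rho_0\in H^\gamma$ and $\nu\in H^{\gamma+s}$ be probability densities with a positive lower bound. Suppose that $\|\rho_0-\nu\|_K$ is small enough in terms of $d$, $s$, $\gamma$, this lower bound and these two Sobolev norms. Then the solution is global and bounded in $H^\gamma$, and $\|\rho(t)-\nu\|_K=O\big(t^{-\frac{\gamma+s}{2(s-1)}}\big)$.
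\end{prop}

\subsection{New results}

\begin{thm}
\label{thmlocal}
Let $\beta>0$, $\gamma>\frac{d+\beta}2$ and $\nu\in\vP$. There is $q=q(d,\beta,\gamma,\nu)>0$ with the following property. Let $K$ satisfy \eqref{hypK}, and let $\rho_0$ be a probability density with
\[
\delta:=\|\rho_0-\nu\|_*\le\Lambda^{-q}.
\]
Then the solution of \eqref{flow} satisfies \eqref{lip} and, for all $t\ge0$,
\begin{equation}
\label{main}
\|\sigma(t)\|_*+N(t)^{\gamma+1}\Big(\|\sigma(t)\|_{H^{-1}}+\sqrt{1+t}\,\|\sigma(t)\|_K\Big)\le\Lambda^q\delta .
\end{equation}
\end{thm}

\begin{rmk}
Use the $H^{-1}$ bound for the frequencies below $N(t)$ and the bound on $\|\sigma\|_*$ for the others. Then \eqref{main} gives
\begin{equation}
\label{rate}
\|\rho(t)-\nu\|_{H^r}\le\frac{C\delta}{\big(\log(e+t)\big)^{(\gamma-r)/\beta}},\qquad-1\le r<\gamma .
\end{equation}
In particular $\rho(t)\to\nu$ uniformly. The proof also gives $\rho\ge\nu/2$, so the assumption made in~\cite{AKSG} holds. Finally, by \eqref{lip}, $X_t$ converges in $C^1$ to a diffeomorphism which transports $\rho_0$ onto $\nu$.
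\end{rmk}

Three lemmas prepare the proof. The first rests on the stress tensor identity familiar from the modulated energy method~\cite{Se}.

\begin{lem}
\label{lemstress}
Let $a$ be smooth and positive, let $h\in L^2$ have zero mean, and let $-\dv(a\nabla\psi)=h$. For every smooth vector field $v$,
\begin{equation}
\label{stress}
\Big|\int h\,v\cdot\nabla\psi\Big|\le c_d\big(1+\|\nabla\log a\|_\infty\big)\|v\|_{W^{1,\infty}}\int a|\nabla\psi|^2 .
\end{equation}
In particular, along \eqref{flow}, with a constant $c_\nu$ independent of $K$,
\begin{equation}
\label{energy}
|E'+2E_-|\le c_\nu\|v\|_{W^{1,\infty}}E .
\end{equation}
\end{lem}

\begin{proof}
We have $\psi\in H^2$, and two integrations by parts give
\[
\int h\,v\cdot\nabla\psi=\int a\nabla\psi\cdot\nabla(v\cdot\nabla\psi)
=\sum_{i,l}\int a\,\partial_iv_l\,\partial_i\psi\,\partial_l\psi-\frac12\int\dv(av)|\nabla\psi|^2 .
\]
This proves \eqref{stress}. By \eqref{eqsigma}, $E'=-2E_-+2\int\sigma\,v\cdot\nabla A^{-1}\sigma$, and \eqref{energy} follows.
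\end{proof}

The second lemma is an approximation argument of a type used for exponentially ill-posed linear problems; see for instance~\cite{Ho}.

\begin{lem}
\label{lemlinear}
For $t\ge0$ and $f\in H^{\gamma+1}$ with zero mean,
\[
\|e^{-tL}f\|_\nu\le C\min\big\{\|f\|_{H^{-1}},\;N(t)^{-\gamma-2}\|f\|_{H^{\gamma+1}}\big\}.
\]
\end{lem}

\begin{proof}
Since $e^{-tL}$ is a contraction of $\vH$, we only need the second bound, and only for $t\ge1$. Let $\psi=A^{-1}f$, so that $\|\psi\|_{H^{\gamma+3}}\le C\|f\|_{H^{\gamma+1}}$. Put $M=2^{-1/\beta}N(t)/\Lambda$, and let $w$ be the trigonometric polynomial with zero mean such that $K*w=P_M\psi$. Then $f=A(\psi-P_M\psi)+Lw$. The first term satisfies
\[
\|A(\psi-P_M\psi)\|_\nu\le C\|\psi-P_M\psi\|_{H^1}\le CM^{-\gamma-2}\|\psi\|_{H^{\gamma+3}} .
\]
For the second, the spectral theorem and the lower bound in \eqref{hypK} give
\[
\|e^{-tL}Lw\|_\nu^2\le\frac{(Lw,w)_\nu}t=\frac1t\sum_{0<|k|\le M}\frac{|\wh\psi(k)|^2}{\wh K(k)}
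\le\frac{\Lambda\sqrt{e+t}}t\|\psi\|_2^2 .
\]
It remains to note that $t^{-1/4}\le CN(t)^{-\gamma-2}$ for $t\ge1$.
\end{proof}

The third is a form of the usual dyadic estimate for transport equations~\cite[Chapters~2 and~3]{BCD}.

\begin{lem}
\label{lemblock}
Set $G=\|\nabla v\|_\infty\|\sigma\|_*+\|\sigma\|_\infty\|v\|_{H^{\gamma+1}}$. For every $j\ge0$ and almost every $t$,
\[
\Big|\frac d{dt}\|\Delta_j\sigma\|_2\Big|\le\|\Delta_j\dv(\nu v)\|_2+C2^{-\gamma j}G .
\]
\end{lem}

\begin{proof}
Let $u=S_{j-4}v$ and $\tilde\sigma=(S_{j+2}-S_{j-3})\sigma$. In view of the spectra of these functions,
\[
\Delta_j\dv(\sigma v)=\dv(u\Delta_j\sigma)+\dv\big([\Delta_j,u]\tilde\sigma\big)+\Delta_j\dv\big(\sigma(v-u)\big).
\]
The scalar product of the first term with $\Delta_j\sigma$ is $\frac12\int(\dv u)|\Delta_j\sigma|^2$, and $\|\nabla u\|_\infty\le C\|\nabla v\|_\infty$.

The kernel of $\Delta_j$ on $\R^d$ has first absolute moment at most $C2^{-j}$. Hence $\|[\Delta_j,u]\tilde\sigma\|_2\le C2^{-j}\|\nabla u\|_\infty\|\tilde\sigma\|_2$. This function has its spectrum in $|k|\le2^{j+2}$, so the second term is bounded in $L^2$ by $C2^{-\gamma j}\|\nabla v\|_\infty\|\sigma\|_*$.

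The third term is bounded by $C2^j\|\sigma\|_\infty\|v-u\|_2\le C2^{-\gamma j}\|\sigma\|_\infty\|v\|_{H^{\gamma+1}}$. To conclude, apply $\Delta_j$ to \eqref{eqsigma} and take the scalar product in $L^2$ with $\Delta_j\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlocal}]
We may assume $\delta>0$. For $T\ge0$, define
\[
Q=Q(T)=\sup_{0\le t\le T}\Big(\|\sigma(t)\|_*+N(t)^{\gamma+1}\sqrt{E(t)}\Big).
\]
By Lemma~\ref{lemblock}, the functions $2^{\gamma j}\|\Delta_j\sigma\|_2$ are locally Lipschitz in time, uniformly in $j$. So $Q$ is continuous. Moreover $\delta\le Q(0)\le C\delta$. Choose $\eta_0=\eta_0(d,\gamma,\nu)>0$ such that $\|\sigma\|_*\le\eta_0$ implies $\rho\ge\nu/2$. In Steps 1--4 we assume that
\begin{equation}
\label{boot}
Q(T)\le\eta_0,\qquad\int_0^T\|v\|_{W^{1,\infty}}\,dt\le1,
\end{equation}
and all times lie in $[0,T]$.

\medskip
\noindent{\bf Step 1.} The dissipation.

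By \eqref{energy}, \eqref{boot} and Gronwall's lemma,
\begin{equation}
\label{step1a}
E(t)+\int_s^tE_-\,d\tau\le CE(s),\qquad s\le t .
\end{equation}
By \eqref{diss}, $\|v\|_2^2\le-CE_-'$. An integration by parts then gives
\[
\int_s^T(1+\tau-s)\|v\|_2^2\,d\tau\le CE_-(s)+C\int_s^TE_-\,d\tau\le CE(s).
\]
Take $s=t/2$. Since $E_-$ is nonincreasing, we obtain
\begin{equation}
\label{step1b}
(1+t)E_-(t)+\int_t^T\Big((1+\tau)\|v\|_2^2+E_-\Big)d\tau\le CE(t/2).
\end{equation}
By \eqref{step1a} and the definition of $Q$, we also have $\sqrt{E(t/2)}\le C\min\{\delta,QN(t)^{-\gamma-1}\}$.

\medskip
\noindent{\bf Step 2.} The velocity.

For $n\ge0$, let $I_n=\{t\in[0,T]:2^n\le N(t)<2^{n+1}\}$. Then $\int_{I_n}\frac{dt}{1+t}\le2^{(n+1)\beta}$. On $I_n$, inequality \eqref{interp2} gives
\[
\|v\|_{H^r}^2\le\frac{C2^{2nr}}{1+t}\Big((1+t)\|v\|_2^2+E_-\Big).
\]
Apply the Cauchy--Schwarz inequality, and \eqref{step1b} at the left endpoint of $I_n$. For $r\ge0$ this yields
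\begin{equation}
\label{step2}
\int_{I_n}\|v\|_{H^r}\,dt\le C\,2^{n(r+\beta/2)}\min\big\{\delta,\,2^{-n(\gamma+1)}Q\big\}.
\end{equation}
Since $\gamma>\frac{d+\beta}2$, we can choose $r$ with $\frac d2+1<r<\gamma+1-\frac\beta2$. Summing over $n$, we get
\begin{equation}
\label{step2a}
\int_0^T\|v\|_{W^{1,\infty}}\,dt\le CQ .
\end{equation}
Let $\theta=1/(\gamma+1)$. The minimum in \eqref{step2} is at most $2^{-n\gamma}\delta^\theta Q^{1-\theta}$, so the choice $r=0$ gives
\begin{equation}
\label{step2b}
\int_0^T\|v\|_2\,dt\le C\delta^\theta Q^{1-\theta}.
\end{equation}
Next, $\|\Delta_j\sigma\|_2\le CQ\min\{2^jN^{-\gamma-1},2^{-\gamma j}\}$, and Bernstein's inequality gives $\|\sigma\|_\infty\le CQN^{d/2-\gamma}$. We combine this with \eqref{step2} for $r=\gamma+1$ and for $r=0$. The series $\sum_n2^{n(\frac{d+\beta}2-\gamma)}$ converges. Using \eqref{step2a} as well, we find
\begin{equation}
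\label{step2c}
\int_0^TG\,dt\le CQ^2,\qquad
\int_s^T\|\sigma\|_\infty\|v\|_2\,dt\le CQ^2N(s)^{-\gamma-1}.
\end{equation}

\medskip
\noindent{\bf Step 3.} The high frequencies.

Let $C_1=4^{1+1/\beta}\Lambda$. We claim that, whenever $2^j\ge C_1N(t)$,
\begin{equation}
\label{step3}
2^{\gamma j}\,\Big|\,\|\Delta_j\sigma(t)\|_2-\|\Delta_j\sigma(0)\|_2\Big|\le C\big(Q^2+2^{-j}\delta^\theta Q^{1-\theta}\big).
\end{equation}
Put $M=2^{j-2}$. Only the Fourier coefficients of $\nu$ with $|k|\ge M$ contribute to $\Delta_j(\nu P_Mv)$. As $\nu$ is smooth,
\[
\|\Delta_j\dv(\nu P_Mv)\|_2\le2^{j+1}\|v\|_2\sum_{|k|\ge M}|\wh\nu(k)|\le C2^{-j(\gamma+1)}\|v\|_2 .
\]
On the other hand, by \eqref{hypK},
\[
\|\Delta_j\dv(\nu(v-P_Mv))\|_2^2\le C\|v-P_Mv\|_{H^1}^2
\le CE_-\sup_{|k|>M}|k|^4\wh K(k)\le Ce^{-\frac12(M/\Lambda)^\beta}E_- .
\]
The condition on $j$ means that $(M/\Lambda)^\beta\ge4\log(e+t)$. Hence, by \eqref{step1a},
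\[
\int_0^t\sqrt{E_-}\,d\tau\le C\delta\sqrt t\le C\delta\,e^{\frac18(M/\Lambda)^\beta}.
\]
Finally $e^{-\frac18(M/\Lambda)^\beta}\le CM^{-\gamma-1}$. With \eqref{step2b} and $\delta\le Q$, these bounds give
\[
\int_0^t\|\Delta_j\dv(\nu v)\|_2\,d\tau\le C2^{-j(\gamma+1)}\delta^\theta Q^{1-\theta}.
\]
Now \eqref{step3} follows from Lemma~\ref{lemblock} and \eqref{step2c}. In particular, setting $Y=\delta^\theta Q^{1-\theta}+Q^2\ge\delta$,
\begin{equation}
\label{step3b}
2^{\gamma j}\|\Delta_j\sigma(t)\|_2\le CY\qquad\text{if }2^j\ge C_1N(t).
\end{equation}

\medskip
\noindent{\bf Step 4.} The reference energy.

Let $R\ge2^{1/\beta}$. We claim that, with $C$ independent of $R$,
\begin{equation}
\label{step4}
N(t)^{\gamma+1}\sqrt{E(t)}\le C\Big(\frac QR+R^{\gamma+1}Y\Big).
\end{equation}
If $N(t)\le R$, this follows from $E(t)\le C\delta^2$. Otherwise define $s$ by $N(s)=N(t)/R$. Then $(e+s)^2\le e+t$, so $s\le t/2$ and $N(t)\le CN(t-s)$. By Duhamel's formula for \eqref{eqsigma},
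\[
\sqrt{E(t)}\le\|e^{-(t-s)L}\sigma(s)\|_\nu+C\int_s^t\|\sigma\|_\infty\|v\|_2\,d\tau .
\]
By \eqref{step2c}, the last term is at most $CR^{\gamma+1}Q^2N(t)^{-\gamma-1}$.

Let $f$ be the sum of the blocks $\Delta_j\sigma(s)$ with $2^j<C_1N(s)$. Then
\[
\|f\|_{H^{\gamma+1}}\le CN(s)^{\gamma+2}\sqrt{E(s)}\le CN(s)Q,
\]
and Lemma~\ref{lemlinear} gives $\|e^{-(t-s)L}f\|_\nu\le CR^{-1}QN(t)^{-\gamma-1}$. To each remaining block we apply \eqref{step3b} at time $s$, and then Lemma~\ref{lemlinear}. Their total contribution is at most
\[
CY\sum_{j\ge0}2^{-j(\gamma+1)}\min\Big\{1,\Big(\frac{2^j}{N(t)}\Big)^{\gamma+2}\Big\}\le CYN(t)^{-\gamma-1}.
\]
This proves \eqref{step4}.

\medskip
\noindent{\bf Step 5.} Conclusion.

If $2^j<C_1N(t)$, then $2^{\gamma j}\|\Delta_j\sigma(t)\|_2\le CN(t)^{\gamma+1}\sqrt{E(t)}$. Together with \eqref{step3b} and \eqref{step4}, this shows that $Q\le C_2(Q/R+R^{\gamma+1}Y)$. Choose $R=\max\{2C_2,2^{1/\beta}\}$. Then \eqref{boot} implies
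\[
Q\le C_3\big(\delta^\theta Q^{1-\theta}+Q^2\big).
\]
Let $\eta=\min\{\eta_0,1/(2C_3)\}$. As long as $Q(T)\le\eta$ and $\int_0^T\|v\|_{W^{1,\infty}}dt\le1$, we deduce that $Q\le(2C_3)^{1/\theta}\delta$. By \eqref{step2a},
\begin{equation}
\label{step5}
Q(T)+\int_0^T\|v\|_{W^{1,\infty}}\,dt\le C_4\delta .
\end{equation}
Enlarge $C_4$ so that $Q(0)\le C_4\delta$ for all data. If $\delta\le\min\{\eta,1\}/(2C_4)$, then by continuity \eqref{step5} holds for every $T$. The bound on $\|\sigma(t)\|_K$ comes from \eqref{step1b}. Since $C_4$ and $1/\eta$ are bounded by powers of $\Lambda$, the theorem holds for any sufficiently large $q$.
\end{proof}

\section{Optimality}
\label{optimality}

The rate \eqref{rate} is attained by solutions of the nonlinear equation, for every target and every kernel in our class.

\begin{prop}
\label{propopt}
The exponent $q$ in Theorem~\ref{thmlocal} can be chosen so that the following also holds. Assume that $0<\delta\le\Lambda^{-q}$ and that $\|\Delta_j(\rho_0-\nu)\|_2\ge\frac\delta2\,2^{-\gamma j}$ for all $j\ge0$. Then for $-1\le r<\gamma$ there is $c>0$ such that, for all large $t$,
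\[
\|\rho(t)-\nu\|_{H^r}\ge\frac c{(\log t)^{(\gamma-r)/\beta}},\qquad
\int_t^\infty\|\rho(\tau)-\nu\|_K^2\,d\tau\ge\frac c{(\log t)^{2(\gamma+1)/\beta}}.
\]
\end{prop}

\begin{rmk}
The assumption is satisfied by $\rho_0=\nu+\sqrt2\,\delta\sum_{j\ge0}2^{-\gamma j}\cos(2^jx_1)$ for small $\delta$. For this solution, $E_-(t)=O(t^{-1}\log^{-p}t)$ holds for $p=2(\gamma+1)/\beta$ and fails for $p>2(\gamma+1)/\beta+1$. So in our bound on $E_-$ the power of $t$ is optimal, and the power of the logarithm is optimal to within one unit.
\end{rmk}

\begin{proof}[Proof of Proposition~\ref{propopt}]
Let $j$ be the least integer with $2^j\ge C_1N(t)$. By \eqref{step3} and \eqref{step5},
\[
2^{\gamma j}\|\Delta_j\sigma(t)\|_2\ge\delta\Big(\frac12-C\delta-C2^{-j}\Big).
\]
Take $q$ so large that $C\delta\le\frac18$. The right-hand side is then at least $\delta/4$ for large $t$. Since $2^j\le2C_1N(t)$, the first inequality follows.

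By \eqref{energy}, $E'\ge-2E_--c_\nu\|v\|_{W^{1,\infty}}E$. As $E$ tends to zero and \eqref{lip} holds, Gronwall's lemma gives $E(t)\le C\int_t^\infty E_-\,d\tau$. The second inequality is thus a consequence of the first with $r=-1$.
\end{proof}

\section{Initial data far from the target}
\label{far}

\subsection{Convergence for small bandwidth}

Let $\kappa\in C^\infty([0,\infty))$ satisfy $\kappa(0)=1$ and, for some $\beta>0$ and $\Lambda_0\ge2$,
\begin{equation}
\label{hypkappa}
\Lambda_0^{-1}e^{-(\Lambda_0r)^\beta}\le\kappa(r)\le\Lambda_0e^{-(r/\Lambda_0)^\beta},\qquad r\ge0 .
\end{equation}
For $0<\eps\le1$, define $K_\eps$ by $\wh K_\eps(k)=\kappa(\eps|k|)$. This kernel satisfies \eqref{hypK} with $\Lambda=\Lambda_0/\eps$. The Gaussian and Cauchy kernels are of this form. When $\eps\to0$, equation \eqref{flow} formally becomes the porous medium equation with drift
\begin{equation}
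\label{pme}
\partial_tu=\dv\big(u\nabla(u-\nu)\big),\qquad u(0)=\rho_0 .
\end{equation}
On bounded time intervals, limits of this type are classical~\cite{Oe,LM,CCP}. What is needed here is control for all times with $\eps$ fixed. \emph{In this subsection, constants may depend on $\rho_0$, $\nu$, $\kappa$ and the indices involved, but not on $\eps$ or $t$.}

\begin{thm}
\label{thmglobal}
Let $\kappa$ be as above, let $\gamma>\frac{d+\beta}2$, and let $\rho_0,\nu\in\vP$ be arbitrary. There are $\eps_0>0$ and $C>0$ such that, for $0<\eps\le\eps_0$, the solution of \eqref{flow} with kernel $K_\eps$ satisfies, for all $t\ge0$,
\begin{equation}
\label{global}
\|\sigma(t)\|_*+N(t)^{\gamma+1}\Big(\|\sigma(t)\|_{H^{-1}}+\sqrt{1+t}\,\|\sigma(t)\|_{K_\eps}\Big)\le C .
\end{equation}
In particular $\rho(t)\to\nu$ in $H^r$ for every $r<\gamma$. Moreover $\sup_{t\ge0}\|\rho(t)-u(t)\|_*\le C\eps$, where $u$ solves \eqref{pme}.
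\end{thm}

The neighborhood given by Theorem~\ref{thmlocal} has a radius which is a power of $\eps$. We reach it by following an approximate solution of very high order, a device which goes back to Strang~\cite{St}. Let us say that a function $f(t,x)$ \emph{decays} if for each $r$ there are $C,c>0$ such that $\|f(t)\|_{H^r}\le Ce^{-ct}$ for all $t\ge0$. When $f$ depends on $\eps$, these constants must not.

We use two known facts on \eqref{pme}.
\begin{enumerate}
\item[(F1)] A smooth positive solution exists for a short time. On any time interval $[0,T)$ on which $c\le u\le1/c$, all its derivatives are bounded in terms of $c$, $\rho_0$ and $\nu$ only. This is the classical theory of uniformly parabolic equations~\cite[Chapters~III--V]{LSU}.
\item[(F2)] Let $u$ be a bounded nonnegative solution of $\partial_tu=\frac12\Delta(u^2)+\dv(ub)$ on $(0,\infty)\times\T^d$, with $b=b(x)$ smooth. Then the functions $u(t,\cdot)$, $t\ge1$, are equicontinuous. This is the interior continuity estimate of DiBenedetto~\cite{DB}, which needs no lower bound on $u$; see also~\cite{KZ}.
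\end{enumerate}

\begin{lem}
\label{lempme}
Problem \eqref{pme} has a global smooth solution $u$ with $\inf u>0$, and $u-\nu$ decays.
\end{lem}

\begin{proof}
Let $w=u-\nu$. As long as $u$ is smooth and positive,
\[
\partial_tw=u\Delta w+\nabla u\cdot\nabla w,\qquad\partial_tu=u\Delta u+\nabla w\cdot\nabla u-u\Delta\nu .
\]
By the maximum principle, $\|w(t)\|_\infty$ is nonincreasing and $u(t)\ge e^{-t\|\Delta\nu\|_\infty}\min\rho_0$. So $u$ is global by (F1), and it is bounded.

We have $\frac d{dt}\|w\|_2^2=-2\int u|\nabla w|^2$. By (F2) there are therefore times $t_n\to\infty$ along which $\int u|\nabla w|^2\to0$ and $w(t_n)$ converges uniformly to a continuous function $w_\infty$. The latter is locally constant on the open set $\{\nu+w_\infty>0\}$. It has zero mean, so its maximum is nonnegative and all its maximum points lie in that set. The set of maximum points is thus open and closed, and $w_\infty=0$.

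Hence $\|w(t)\|_\infty\to0$, and $\inf u>0$. Poincar\'e's inequality now shows that $\|w(t)\|_2$ tends to zero exponentially. All derivatives of $w$ are bounded by (F1), so $w$ decays by interpolation.
\end{proof}

\begin{lem}
\label{lemapprox}
Let $m\ge1$ be an integer. For small $\eps$ there is a smooth $\rho^a$, with $\rho^a(0)=\rho_0$ and $\rho^a\ge\frac12\inf u$, such that
\[
\partial_t\rho^a+\dv(\rho^av^a)=\eps^m\dv g,\qquad v^a=-\nabla K_\eps*(\rho^a-\nu),
\]
where $g$, $v^a$, $\rho^a-\nu$, $\partial_t\rho^a$ and $(\rho^a-u)/\eps$ decay.
\end{lem}

\begin{proof}
Let $c_i$ be the Taylor coefficients of $\kappa$ at $0$, so that $c_0=1$. As $\kappa$ is bounded, $|\kappa(r)-\sum_{i<m}c_ir^i|\le Cr^m$ for all $r\ge0$. Writing $|D|$ for the multiplier $|k|$, we get for every $r$,
\begin{equation}
\label{taylor}
\Big\|K_\eps*f-\sum_{i<m}c_i\eps^i|D|^if\Big\|_{H^r}\le C\eps^m\|f\|_{H^{r+m}} .
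\end{equation}
Set $w_0=u-\nu$, $u_0=u$, and $u_l=w_l$ for $l\ge1$. For $1\le j<m$, define $w_j$ inductively by $w_j(0)=0$ and
\begin{equation}
\label{cascade}
\partial_tw_j=\sum_{l+i+l'=j}c_i\dv\big(u_l\nabla|D|^iw_{l'}\big)=\dv\big(u\nabla w_j+w_j\nabla w_0+f_j\big).
\end{equation}
Here $f_j$ collects the terms with $l<j$ and $l'<j$. It decays if $w_0,\dots,w_{j-1}$ do.

Equation \eqref{cascade} is linear and uniformly parabolic, and all derivatives of its coefficients are bounded. Its solution is smooth and has zero mean. The energy estimate and Poincar\'e's inequality give
\[
\frac d{dt}\|w_j\|_2^2\le\big(-c+C\|\nabla w_0\|_\infty^2\big)\|w_j\|_2^2+C\|f_j\|_2^2 .
\]
So $\|w_j\|_2$ tends to zero exponentially. By parabolic regularity on time intervals of length one, $w_j$ decays.

Take $\rho^a=\nu+\sum_{j<m}\eps^jw_j$. By \eqref{pme} and \eqref{cascade}, the terms of order less than $m$ in $\eps$ cancel in $\partial_t\rho^a+\dv(\rho^av^a)$. Each remaining term is $\eps^m$ times the divergence of a product which contains a decaying factor, the remainder of $K_\eps$ being estimated by \eqref{taylor}. The other assertions follow from the decay of the $w_j$ and from the uniform boundedness of $K_\eps*$ on each $H^r$.
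\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmglobal}]
Let $q$ be given by Theorem~\ref{thmlocal}. Fix integers $s>\max\{\gamma,\frac d2+1\}$ and $m\ge q+s+6$, and let $\rho^a$ be given by Lemma~\ref{lemapprox}. The error $h=\rho-\rho^a$ is smooth, has zero mean, vanishes at $t=0$ and satisfies
\begin{equation}
\label{error}
\partial_th+\dv(hv)=\dv(\rho^a\nabla K_\eps*h)-\eps^m\dv g,\qquad v=v^a-\nabla K_\eps*h .
\end{equation}

\noindent{\bf Step 1.} The error in $H^{-1}$.

Let $-\dv(\rho^a\nabla\psi)=h$ and $D=\int\rho^a|\nabla\psi|^2$. This quantity is equivalent to $\|h\|_{H^{-1}}^2$, uniformly in $t$ and $\eps$. By \eqref{error} and \eqref{stress},
\begin{align*}
D'&=-2\|h\|_{K_\eps}^2+2\int h\,v\cdot\nabla\psi+2\eps^m\int g\cdot\nabla\psi-\int\partial_t\rho^a\,|\nabla\psi|^2\\
&\le C\big(\|v\|_{W^{1,\infty}}+e^{-ct}\big)D+C\eps^me^{-ct}\sqrt D .
\end{align*}
By \eqref{hypkappa}, $\|\nabla K_\eps*h\|_{H^{s+1}}\le C\eps^{-s-3}\sqrt D$. Hence, as long as $t\le1/\eps$ and $\sqrt D\le\eps^{m-1}$,
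\begin{equation}
\label{errv}
\int_0^t\|\nabla K_\eps*h\|_{H^{s+1}}\,d\tau\le C\eps^{m-s-5}\le C\eps^{q+1},\qquad
\int_0^t\|v\|_{H^{s+1}}\,d\tau\le C .
\end{equation}
Gronwall's lemma then gives $\sqrt D\le C\eps^m$, which is less than $\eps^{m-1}$ for small $\eps$. By continuity, \eqref{errv} holds up to $t=1/\eps$.

\medskip
\noindent{\bf Step 2.} The error in $H^s$.

Since $s>\frac d2+1$, the usual energy estimate for the continuity equation \eqref{error} reads
\[
\frac d{dt}\|h\|_{H^s}\le C\|v\|_{H^{s+1}}\|h\|_{H^s}+C\|\nabla K_\eps*h\|_{H^{s+1}}+C\eps^m\|g\|_{H^{s+1}} .
\]
By \eqref{errv}, $\|h\|_{H^s}\le C\eps^{q+1}$ on $[0,1/\eps]$. On this interval we therefore have
\[
\|\sigma(t)\|_*\le C(e^{-ct}+\eps^{q+1}),\qquad\|\rho(t)-u(t)\|_*\le C\eps .
\]

\noindent{\bf Step 3.} Conclusion.

For small $\eps$, $\|\sigma(1/\eps)\|_*\le C\eps^{q+1}\le(\Lambda_0/\eps)^{-q}$. Theorem~\ref{thmlocal} applies from the time $1/\eps$ on, and the right-hand side of \eqref{main} is at most $C\eps$. This proves \eqref{global} for $t\ge2/\eps$. It also gives $\|\sigma(t)\|_*\le C\eps$, and hence $\|\rho(t)-u(t)\|_*\le C\eps$, for $t\ge1/\eps$.

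For $t\le2/\eps$, the three norms in \eqref{global} are at most $C(e^{-ct}+\eps)$, and $\eps N(t)^{\gamma+1}\sqrt{1+t}\le C$. So \eqref{global} holds for these times too.
\end{proof}

\subsection{Failure of convergence for a prescribed bandwidth}

The smallness assumption cannot be removed from Theorem~\ref{thmlocal}, and $\eps_0$ must depend on the data in Theorem~\ref{thmglobal}.

\begin{thm}
\label{thmfail}
Let $d\ge2$ and let $K$ be the Gaussian kernel \eqref{gauss}, with any $\eps>0$. There exist $\nu,\rho_0\in\vP$ such that the solution of \eqref{flow} satisfies
\[
\inf_{t\ge0}\|\rho(t)-\nu\|_K>0 .
\]
When $d=2$, this holds, with the same $\nu$, for every $\rho_0$ in a nonempty weakly open set of probability measures.
\end{thm}

\begin{rmk}
We do not know whether the same phenomenon occurs for $d=1$.
\end{rmk}

The proof relies on two lemmas. The first gives a criterion for trapping.

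\begin{lem}
\label{lemtrap}
Let $K$ satisfy \eqref{hypK}, let $\nu\in\vP$, and let $\mu=\frac1\ell\sum_{i=1}^\ell\delta_{x_i}$ with distinct points $x_i$. Assume that each $x_i$ is a nondegenerate local minimum of $K*(\mu-\nu)$. Then $\inf_t\|\rho(t)-\nu\|_K>0$ for every $\rho_0$ in a weak neighborhood of $\mu$.
\end{lem}

\begin{proof}
Let $V$ be $K*(\mu-\nu)$ minus its minimum, so that $V\ge0$. Choose disjoint closed balls $B_i$ centered at $x_i$ and $\lambda>0$ such that $V\ge V(x_i)$ on $B_i$ and the outer normal derivative of $V$ is at least $2\lambda$ on $\partial B_i$. We have $\|\nabla K*(\rho-\mu)\|_\infty\le(\sum_k|k|^2\wh K(k))^{1/2}\|\rho-\mu\|_K$. So there is $b$, with $0<b<\|\mu-\nu\|_K$, such that $\|\rho-\mu\|_K\le b$ implies $\|\nabla K*(\rho-\mu)\|_\infty\le\lambda$.

As long as $\|\rho(t)-\mu\|_K\le b$, the field $v$ points strictly inward on each $\partial B_i$, and so $\rho(t)(B_i)\ge\rho_0(B_i)$. Using \eqref{diss}, we get
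\begin{align*}
\|\rho(t)-\mu\|_K^2&=\|\rho(t)-\nu\|_K^2-\|\mu-\nu\|_K^2-2\int V\,d(\rho(t)-\mu)\\
&\le\|\rho_0-\nu\|_K^2-\|\mu-\nu\|_K^2-2\sum_iV(x_i)\Big(\rho_0(B_i)-\frac1\ell\Big).
\end{align*}
The last expression tends to zero when $\rho_0\to\mu$ weakly. For $\rho_0$ near $\mu$, it follows by continuity that $\|\rho(t)-\mu\|_K<b$ for all $t$. Then $\|\rho(t)-\nu\|_K\ge\|\mu-\nu\|_K-b>0$.
\end{proof}

The second lemma provides the potential. On $\T^2$, set $\theta_1=x_1$, $\theta_2=x_2$, $\theta_3=-x_1-x_2$ and $\alpha_l=\theta_l-\theta_{l+1}$, with indices modulo $3$. The frequencies of the twelve functions $e^{\pm i\theta_l}$, $e^{\pm i\alpha_l}$ form the set
\[
\Gamma=\{k\in\Z^2:0<k_1^2-k_1k_2+k_2^2\le3\}.
\]
Let $W$ be the space of real trigonometric polynomials with spectrum in $\Gamma\cup\{0\}$.

\begin{lem}
\label{lempoly}
There is $\vphi\in W$ with six nondegenerate local minima, such that the only nonnegative element of $W$ vanishing at these six points is $0$.
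\end{lem}

\begin{proof}
Let $\zeta=e^{2i\pi/3}$ and $g=\sum_le^{i\theta_l}$. Then $|g|^2=3+2\sum_l\cos\alpha_l\in W$. The zero set $Z$ of $g$ consists of the six points at which $(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3})$ is a permutation of $(1,\zeta,\zeta^2)$. At these points $\partial_1g$ and $\partial_2g$ are linearly independent over $\R$, so they are nondegenerate minima of $|g|^2$. At three of them all the $e^{i\alpha_l}$ equal $\zeta$, and at the other three they all equal $\zeta^2$.

\medskip
\noindent{\bf Step 1.} If $p\in W$ and $\nabla p=0$ on $Z$, then $p=c+\operatorname{Re}\big(b\sum_le^{i\alpha_l}\big)$ for some $c\in\R$ and $b\in\C$.

The translation $\tau$ by $(\frac{2\pi}3,\frac{2\pi}3)$ preserves $Z$. Its eigenspaces in the complexification of $W$ are spanned by $\{e^{i\theta_l}\}$, by $\{e^{-i\theta_l}\}$ and by $\{1,e^{\pm i\alpha_l}\}$. The component of $p$ in each eigenspace therefore has a vanishing gradient on $Z$.

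Since $\sum_l\theta_l=0$, a sum $\sum_lf_l(\theta_l)$ has a vanishing gradient exactly where the three numbers $f_l'(\theta_l)$ coincide. The same is true with $\alpha_l$ in place of $\theta_l$. For the component $\sum_la_le^{i\theta_l}$, the points corresponding to $(1,\zeta,\zeta^2)$ and $(1,\zeta^2,\zeta)$ give
\[
a_1=a_2\zeta=a_3\zeta^2\quad\text{and}\quad a_1=a_2\zeta^2=a_3\zeta .
\]
So this component is zero, and so is its conjugate. Thus $p=c+\sum_l\operatorname{Re}(b_le^{i\alpha_l})$. Both $\operatorname{Im}(b_l\zeta)$ and $\operatorname{Im}(b_l\zeta^2)$ are independent of $l$, and hence so is $b_l$.

In particular $p$ is invariant under $\tau$. If also $p=0$ on $Z$, then $\operatorname{Re}(b\zeta)=\operatorname{Re}(b\zeta^2)=-c/3$. In that case $b$ is real and $p=\frac b2|g|^2$.

\medskip
\noindent{\bf Step 2.} Perturbation.

For small $\eta$, the function $\vphi_\eta=|g|^2+\eta\cos x_1\in W$ has nondegenerate local minima $z(\eta)=z+O(\eta)$, $z\in Z$. For $p\in W$, let
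\[
J_\eta p=\big(p(z(\eta)),\nabla p(z(\eta))\big)_{z\in Z}.
\]
A nonnegative $p$ which vanishes at the points $z(\eta)$ satisfies $J_\eta p=0$. So it is enough to show that $J_\eta$ is injective for some small $\eta>0$.

Let $W'$ be a complement of $\R|g|^2$ in $W$. By Step 1, $J_0$ is injective on $W'$. Hence, for small $\eta$, we have $W=\R\vphi_\eta\oplus W'$ and $|J_\eta p|\ge c\|p\|_2$ on $W'$, with $c>0$ independent of $\eta$. Suppose that $J_\eta$ is not injective along a sequence $\eta\to0^+$. Then there are $p_\eta\in W'$ with
\[
J_\eta p_\eta=\eta^{-1}J_\eta\vphi_\eta=(\cos z_1,0)_{z\in Z}+O(\eta).
\]
The $p_\eta$ are bounded. A limit point $p$ satisfies $\nabla p=0$ and $p=\cos x_1$ on $Z$. By Step 1, $p$ is invariant under $\tau$. But $\cos x_1$ takes the values $1,-\frac12,-\frac12$ on each orbit of $\tau$ in $Z$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfail}]
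A solution on $\T^2$ is also a solution on $\T^d$, independent of $x_3,\dots,x_d$. So let $d=2$. Since $\vP$ is weakly dense among probability measures, it suffices to construct $\mu$ and $\nu$ as in Lemma~\ref{lemtrap}. Let $\vphi$ be given by Lemma~\ref{lempoly}, with minima $z=(z^1,\dots,z^6)$. For $y\in(\T^2)^6$, write $\mu_y=\frac16\sum_i\delta_{y^i}$.

\medskip
\noindent{\bf Step 1.} Densities with prescribed moments.

The vectors $(\wh m(k))_{k\in\Gamma}$, where $m$ runs over the probability measures, form a compact convex subset of the real space $\{a\in\C^\Gamma:a_{-k}=\overline{a_k}\}$, of dimension $12$. The vector of $\mu_z$ lies in its interior. Otherwise a supporting hyperplane would give a nonconstant $p\in W$ with $p\ge\int p\,d\mu_z$ everywhere, and $p-\int p\,d\mu_z$ would contradict Lemma~\ref{lempoly}.

By density, this vector lies in the interior of a simplex whose thirteen vertices come from elements of $\vP$. Taking convex combinations, we obtain an affine map $a\mapsto\nu[a]\in\vP$ on this simplex such that $\wh{\nu[a]}(k)=a_k$ for $k\in\Gamma$.

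\medskip
\noindent{\bf Step 2.} Separation of the frequencies.

Let $Bk=(8k_1-4k_2,\,7k_2)$. Then $|Bk|^2=64(k_1^2-k_1k_2+k_2^2)+k_2^2$. This is at most $196$ on $\Gamma$ and at least $256$ outside $\Gamma\cup\{0\}$. For an integer $n\ge1$, put
\[
\lambda_n(k)=\exp\big(\eps^2n^2(200-|Bk|^2)\big).
\]
As $n\to\infty$, $\lambda_n\to\infty$ on $\Gamma$, while $\sum_{k\notin\Gamma\cup\{0\}}|k|^2\lambda_n(k)\to0$.

Let $U_i$ be small disjoint closed balls centered at $z^i$, on which the Hessian of $\vphi$ is positive definite, and let $U=U_1\times\dots\times U_6$. If the balls are small enough and $n$ is large, we may define, for all $y\in U$,
\[
\nu_y=\nu\Big[\Big(\wh{\mu_y}(k)-\frac{\wh\vphi(k)}{\lambda_n(k)}\Big)_{k\in\Gamma}\Big],\qquad
\vphi_y(x)=\sum_{k\neq0}\lambda_n(k)\big(\wh{\mu_y}(k)-\wh{\nu_y}(k)\big)e^{ik\cdot x}.
\]
The coefficients of $\vphi_y$ and $\vphi$ agree on $\Gamma$, and the other coefficients of $\vphi_y$ are bounded by $2\lambda_n(k)$. Hence $\vphi_y\to\vphi-\wh\vphi(0)$ in $C^2$ as $n\to\infty$, uniformly in $y\in U$.

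Fix $n$ so large that, for every $y\in U$ and every $i$, the function $\vphi_y$ has a positive definite Hessian on $U_i$ and attains its minimum over $U_i$ at an interior point. This point is unique and depends continuously on $y$. By Brouwer's theorem, there is $y\in U$ such that each $y^i$ is a nondegenerate local minimum of $\vphi_y$.

\medskip
\noindent{\bf Step 3.} Conclusion.

The map $\Theta(x)=nB^{\mathsf T}x$ is a finite covering of $\T^2$ by itself. Let $\nu=\nu_y\circ\Theta\in\vP$, and let $\mu$ be the uniform probability measure on $\Theta^{-1}\{y^1,\dots,y^6\}$. The Fourier coefficients of $\mu-\nu$ vanish outside $nB\Z^2$, and at $nBk$ they equal $\wh{\mu_y}(k)-\wh{\nu_y}(k)$. Therefore
\[
K*(\mu-\nu)=e^{-200\eps^2n^2}\,\vphi_y\circ\Theta .
\]
Every atom of $\mu$ is a nondegenerate local minimum of this function, and Lemma~\ref{lemtrap} applies.
\end{proof}

\end{document}
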